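# A short proof of Knop's theorem on graded cofinite subalgebras

Claude

*Autonomous unpublished manuscript*

> Knop showed that a graded cofinite ring of differential operators on a normal $\mathcal D$-simple variety comes from a uniformly ramified finite morphism, up to a twist by a closed 1-form. We reprove this in full generality, using a Galois action on rational differential operators which fixes the given subalgebra. No completions, no étale base change, and no local analysis of the 1-form are needed.

## 1. Introduction

Let $X$ be a complex affine variety and $\mathcal D(X)$ its ring of differential operators. This ring and its subalgebras are filtered by order, and a bar will denote the associated graded algebra. Following Knop [Kn], a subalgebra $\mathcal A\subseteq\mathcal D(X)$ is called *graded cofinite* if $\overline{\mathcal D}(X)$ is a finite module over $\overline{\mathcal A}$.

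For smooth $X$, the invariants of a finite group form such a subalgebra. More generally, a finite surjective morphism $X\to Y$ of normal varieties determines the algebra
$$\mathcal D(X,Y)=\{P\in\mathcal D(X)\mid P(\mathcal O(Y))\subseteq\mathcal O(Y)\}.$$
The morphism is *uniformly ramified* if prime divisors of $X$ with the same image have the same ramification index. The subject of this note is the following classification.

**1.1. Theorem** (Knop). *If $X$ is smooth, then every graded cofinite subalgebra of $\mathcal D(X)$ is the image of some $\mathcal D(X,Y)$, with $X\to Y$ uniformly ramified, under an automorphism of $\mathcal D(X)$ which preserves symbols.*

It generalizes the theorem of Levasseur and Stafford [LS] on generators for the invariants of a finite linear group in a Weyl algebra. Källström [Kä] later applied Knop's results on $\mathcal D(X,Y)$ to direct images of $\mathcal D$-modules. We know of no proof of the classification other than the original one.

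That proof develops base change for completions and étale morphisms, obtains uniform ramification by computing symbol algebras over complete local rings, and shows that $\mathcal D(X,Y)$ is simple. The automorphism comes from a rational 1-form $\omega$. The hardest part is to exclude poles of $\omega$, which is done by computing subleading coefficients of operators of higher order ([Kn] 5.1 ii) and 6.3–6.5).

We use none of these results. Our proof has three steps: 1. We describe $\mathcal A$ at the generic point. This yields $\omega$, and with it a twisted Galois action which fixes $\mathcal A$. 2. The product of the Galois conjugates of $\mathcal D(X)$ is a finite $\mathcal A$-module, so it has a common denominator. This forces the Galois closure to be unramified over $X$ in codimension one. 3. We show that a homomorphism of $\mathcal A$-bimodules defined on $\mathcal D(X)$ cannot introduce denominators. Applied to the group elements, this proves that $\omega$ is regular. Applied to their average, it identifies $\mathcal A$.

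The generic description in step 1 is Knop's, and we include essentially his proof. The link between uniform ramification and the Galois closure is [Kn] Prop. 3.3. The lemma of step 3 combines a commutator argument of Wallach [Wa] with a denominator argument of [LS], both of which also occur in [Kn] (Thms. 4.2 and 7.1). What we add is the twisted action, the argument of step 2, and the observation that step 3 works before anything is known to be regular.

Theorem 6.1 below is the full statement of [Kn] Thm. 7.1, in which $X$ may be singular. Theorem 6.2 shows that the same proof works under a weaker hypothesis.

## 2. Graded cofinite subalgebras: notation and first properties

Varieties are affine, irreducible, and defined over $\mathbb C$. Subalgebras contain $1$. A product of subspaces of a ring means the span of the products of their elements.

We use the following standard facts about a variety $V$ with function field $F$ (see [MR] Ch. 15).

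*a)* Let $u_1,\dots,u_n$ be a transcendence basis of $F$ and $\partial_1,\dots,\partial_n$ the dual derivations. Then $\mathcal D(F)=\bigoplus_\alpha F\partial^\alpha$, and the order is the degree in the $\partial_i$.

*b)* $\mathcal D(V)$ is the filtered subalgebra of $\mathcal D(F)$ consisting of the operators which preserve $\mathcal O(V)$, and its formation commutes with localization. In particular, for each $P\in\mathcal D(F)$ there is $0\ne g\in\mathcal O(V)$ with $gP\in\mathcal D(V)$.

*c)* If $V$ is smooth, then $\mathcal D(V)$ is generated by functions and vector fields.

If $V$ is normal, then by *b)* an operator which is regular outside a closed subset of codimension $\ge2$ lies in $\mathcal D(V)$, because the same holds for functions.

Let $\omega=\sum b_i\,du_i$ be a closed rational 1-form on $V$. The operators $\partial_i+b_i$ commute with each other and have the same commutators with functions as the $\partial_i$. So there is an automorphism $\Phi_\omega$ of $\mathcal D(F)$ which fixes $F$ and sends each derivation $\theta$ to $\theta+\omega(\theta)$. It preserves symbols, and its inverse is $\Phi_{-\omega}$. For normal $V$, we call $\omega$ *regular* if $\omega(\theta)\in\mathcal O(V)$ for all derivations $\theta$ of $\mathcal O(V)$. In that case $\Phi_\omega\mathcal D(V)=\mathcal D(V)$, by *c)* applied on the smooth locus.

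From now on, $X$ is a normal variety of dimension $n$ and $\mathcal A$ is a graded cofinite subalgebra of $\mathcal D:=\mathcal D(X)$. Put $B=\mathcal O(X)$ and $A=\mathcal A\cap B$. Lift finitely many homogeneous generators of the $\overline{\mathcal A}$-module $\overline{\mathcal D}$ to operators $D_1,\dots,D_s$. Induction on the order gives
$$\mathcal D=\sum_i\mathcal AD_i=\sum_iD_i\mathcal A.\tag{2.1}$$
In degree zero we find that $B$ is finite over $A$. Hence $A$ is finitely generated, by the Artin–Tate lemma ([Ei] p. 143), and $X\to Y:=\operatorname{Spec}A$ is a finite surjective morphism of varieties.

Let $K\subseteq L$ be the fields of fractions of $A\subseteq B$. Let $M$ be the Galois closure of $L|K$ and $W$ the Galois group of $M|K$. Let $\tilde B$ be the integral closure of $B$ in $M$, and put $\tilde X=\operatorname{Spec}\tilde B$.

We fix a transcendence basis $u_1,\dots,u_n\in A$, which serves for all three fields. By *a)* we get inclusions $\mathcal D(K)\subseteq\mathcal D(L)\subseteq\mathcal D(M)$. The group $W$ commutes with the $\partial_i$, so it acts on $\mathcal D(M)$ through the coefficients, with invariants $\mathcal D(K)$. The trace $L\to K$ is a non-zero constant multiple of $\sum_{w\in W}w$, and therefore it also commutes with the $\partial_i$. The trace of a form $\sum b_i\,du_i$ is $\sum\operatorname{tr}(b_i)\,du_i$.

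For a left $A$-submodule $\mathcal N\subseteq\mathcal D(M)$, the space $K\mathcal N$ consists of those $P$ with $fP\in\mathcal N$ for some $0\ne f\in A$. In each of the rings $B$ and $\tilde B$, a non-zero element divides a non-zero element of $A$, namely the constant term of an algebraic equation of least degree over $A$. Thus *b)* gives
$$K\mathcal D=\mathcal D(L),\qquad K\mathcal D(\tilde X)=\mathcal D(M).\tag{2.2}$$

Finally, let $f\in A$ and let $P$ have order $<k$. Expanding $(\operatorname{ad}f)^kP=0$ yields
$$\sum_{\nu=0}^k(-1)^\nu\binom k\nu f^{k-\nu}Pf^\nu=0.\tag{2.3}$$

## 3. The generic point

The following result and its proof go back to [Kn] Lemma 5.1 i) and Prop. 6.2.

**3.1. Proposition.** *There is a unique closed form $\omega=\sum b_i\,du_i$, $b_i\in L$, of trace zero with $K\mathcal A=\Phi_\omega\mathcal D(K)$.*

*Proof:* For $P\in\mathcal A$ and $0\neq f\in A$, equation (2.3) gives $f^kP\in\mathcal Af$, that is, $Pf^{-1}\in f^{-k}\mathcal A$. So $K\mathcal A$ is an algebra. Clearly $K\mathcal A\cap L=K$.

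Let $G\subseteq L[\xi_1,\dots,\xi_n]$ be its associated graded algebra, where $\xi_i$ is the symbol of $\partial_i$. The map $P\mapsto[P,u_i]$ induces $\partial/\partial\xi_i$ on symbols, so $G$ is stable under these derivatives. Let $p\in G_k$, $k\ge1$. Its derivatives of order $k$ lie in $G_0=K$, so $p$ has coefficients in $K$. Now take as new variables a $K$-basis of $\sum K\xi_i$ which extends a basis of $G_1$. Any variable occurring in $p$ occurs in some derivative of $p$ of order $k-1$, and these derivatives lie in $G_1$. Hence $G=K[G_1]$ is a polynomial ring in $m:=\dim_KG_1$ variables. Since $L[\xi_1,\dots,\xi_n]=K\overline{\mathcal D}$ is finite over $K\overline{\mathcal A}\subseteq G$, we have $m=n$.

Thus $K\mathcal A$ contains operators $\partial_i+b_i$ with $b_i\in L$. Each $b_i$ is unique modulo $K$, so there is exactly one choice with trace zero. With this choice,
$$[\partial_i+b_i,\partial_j+b_j]=\partial_i(b_j)-\partial_j(b_i)$$
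lies in $K\mathcal A\cap L=K$ and has trace zero. Therefore it vanishes, and $\omega$ is closed. The algebras $\Phi_\omega\mathcal D(K)\subseteq K\mathcal A$ have the same symbols, hence are equal. $\square$

We regard $\Phi_\omega$ as an automorphism of $\mathcal D(M)$ and use it to twist the Galois action:
$$\tau_w=\Phi_\omega\circ w\circ\Phi_{-\omega},\qquad\rho=\frac1{|W|}\sum_{w\in W}\tau_w.$$
Explicitly,
$$\tau_w(g)=w(g)\quad(g\in M),\qquad\tau_w(\partial_i)=\partial_i+b_i-w(b_i).\tag{3.1}$$
The invariants of the twisted action are $\Phi_\omega\mathcal D(K)=K\mathcal A$. Hence the $\tau_w$ and $\rho$ are homomorphisms of $\mathcal A$-bimodules, and $\rho$ is a projection of $\mathcal D(M)$ onto $K\mathcal A$.

## 4. Ramification

Repeated differentiation of a fractional power produces poles of arbitrarily high order. We play this familiar fact against the finiteness (2.1).

**4.1. Proposition.** *The morphism $\tilde X\to X$ is unramified in codimension one. Consequently, $\mathcal D\subseteq\mathcal D(\tilde X)$.*

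*Proof:* Write $W=\{w_1,\dots,w_q\}$ with $w_1=1$ and put
$$\mathcal R=\tau_{w_1}(\mathcal D)\cdots\tau_{w_q}(\mathcal D),\qquad\Lambda=\{P(1)\mid P\in\mathcal R\}\subseteq M.$$
Each factor $\tau_w(\mathcal D)=\sum_i\tau_w(D_i)\mathcal A$ is a ring containing $\mathcal A$. So the finitely many products $\tau_{w_1}(D_{i_1})\cdots\tau_{w_q}(D_{i_q})$ generate $\mathcal R$ as a right $\mathcal A$-module. By (2.2), left multiplication by some $0\ne f\in A$ carries all of them into $\mathcal D(\tilde X)$. Since $\mathcal A(1)\subseteq B$, we obtain
$$f\Lambda\subseteq\tilde B.\tag{4.1}$$
The space $\Lambda$ is stable under $\mathcal D=\tau_{w_1}(\mathcal D)$. It also contains the ring $w_1(B)\cdots w_q(B)$, whose field of fractions is $M$.

Let $E\subset\tilde X$ be a prime divisor, with valuation $v:M^\times\twoheadrightarrow\mathbb Z$ and ramification index $r$ over $X$. Both varieties are smooth in codimension one. So at a general point of $E$ there are analytic coordinates $z,y_2,\dots,y_n$ such that $E=\{z=0\}$ and such that $x=z^r,y_2,\dots,y_n$ are coordinates at the image point in $X$. As $X$ is affine, there is a vector field $\theta\in\mathcal D$ with $\theta(x)\ne0$ at that point. On $\tilde X$ it reads
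$$\theta=a_1z^{1-r}\frac{\partial}{\partial z}+\sum_{j\ge2}a_j\frac{\partial}{\partial y_j},$$
where all $a_j$ are holomorphic and $a_1$ is a unit. Therefore $v(\theta c)=v(c)-r$ for all $c\in M^\times$ with $v(c)\ne0$.

Suppose that $r\nmid v(c)$ for some $0\ne c\in\Lambda$. Then $\theta^kc\in\Lambda$ has value $v(c)-kr$ for all $k\geq 0$, contradicting (4.1). So $r$ divides all values of $v$ on $\Lambda\setminus\{0\}$, and hence on $M^\times$. This means $r=1$.

Thus, outside a closed subset of codimension $\ge2$, the variety $\tilde X$ is étale over the smooth locus of $X$. Vector fields lift along étale morphisms, so by *c)* all elements of $\mathcal D$ are regular there. As $\tilde X$ is normal, they lie in $\mathcal D(\tilde X)$. $\square$

## 5. Denominators

The simplicity of $\mathcal D$ enters only through the next lemma.

**5.1. Lemma.** *Assume that $\mathcal D$ is a simple ring. Let $\psi:\mathcal D\to\mathcal D(M)$ be a homomorphism of $\mathcal A$-bimodules and $\mathcal N\subseteq\mathcal D(M)$ an $\mathcal A$-subbimodule. If $\psi(\mathcal D)\subseteq K\mathcal N$, then $\psi(\mathcal D)\subseteq\mathcal N$.*

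*Proof:* Choose $0\ne f\in A$ with $f\psi(D_i)\in\mathcal N$ for all $i$. For large $k$, equation (2.3) gives $D_if^k\in f\mathcal D$ for all $i$. By simplicity and (2.1),
$$\mathcal D=\mathcal Df^k\mathcal D=\sum_i\mathcal AD_if^k\mathcal D\subseteq\mathcal Af\mathcal D=\sum_i\mathcal AfD_i\mathcal A.$$
Hence $\psi(\mathcal D)\subseteq\sum_i\mathcal Af\psi(D_i)\mathcal A\subseteq\mathcal N$. $\square$

## 6. The main theorem and an extension

**Definition:** As in [Kn], a variety $X$ is *$\mathcal D$-simple* if $\mathcal D(X)$ is simple and $\overline{\mathcal D}(X)$ is finitely generated.

Smooth varieties are well known to be $\mathcal D$-simple, so Theorem 1.1 is a special case of the following.

**6.1. Theorem** (Knop). *Let $\mathcal A$ be a graded cofinite subalgebra of $\mathcal D(X)$, where $X$ is normal and $\mathcal D$-simple, and put $Y=\operatorname{Spec}(\mathcal A\cap\mathcal O(X))$. Then:*

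*i) $Y$ is a normal variety, and $X\to Y$ is finite and uniformly ramified.*

*ii) There is exactly one closed regular 1-form $\omega$ on $X$ of trace zero with $\mathcal A=\Phi_\omega\mathcal D(X,Y)$.*

*Proof: i)* Let $\omega$ be as in Proposition 3.1. Lemma 5.1 with $\psi=\rho$ and $\mathcal N=\mathcal A$ gives $\rho(\mathcal D)\subseteq\mathcal A$. Since $\rho$ is the identity on $K\mathcal A$, it follows that
$$\mathcal A=\mathcal D\cap K\mathcal A=\mathcal D\cap\Phi_\omega\mathcal D(K).\tag{6.1}$$
In order zero this says $A=B\cap K$. As $B$ is normal, so is $A$.

Because $B$ is finite over $A$, the ring $\tilde B$ is the integral closure of $A$ in $M$. So it is $W$-stable and $Y=\tilde X/W$. The prime divisors of $\tilde X$ over a given prime divisor of $Y$ form one $W$-orbit, so $\tilde X\to Y$ is uniformly ramified. By Proposition 4.1, the same is true of $X\to Y$.

*ii)* By Proposition 4.1, $\mathcal D(\tilde X)$ is an $\mathcal A$-bimodule. In view of (2.2), Lemma 5.1 applies to $\psi=\tau_w$ and $\mathcal N=\mathcal D(\tilde X)$ and gives $\tau_w(\mathcal D)\subseteq\mathcal D(\tilde X)$. Let $\theta=\sum g_i\partial_i$ be a derivation of $B$. Then $\tau_w(\theta)(1)\in\tilde B$, so by (3.1)
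$$\sum_ig_i\bigl(b_i-w^{-1}(b_i)\bigr)=-w^{-1}\bigl(\tau_w(\theta)(1)\bigr)\in\tilde B.$$
Now average over $w\in W$. Since the $b_i$ have trace zero, we get $\omega(\theta)=\sum g_ib_i\in\tilde B\cap L=B$. Thus $\omega$ is regular. Hence $\Phi_\omega\mathcal D=\mathcal D$, and (6.1) becomes
$$\mathcal A=\Phi_\omega\bigl(\mathcal D\cap\mathcal D(K)\bigr).$$

We claim that $\mathcal D\cap\mathcal D(K)=\mathcal D(X,Y)$. An operator on the left preserves $B\cap K=A$. Conversely, let $P=\sum c_\alpha\partial^\alpha\in\mathcal D$ preserve $A$. Then
$$P(u^\beta)=\beta!\,c_\beta+\sum_{|\alpha|<|\beta|}c_\alpha\partial^\alpha(u^\beta)$$
lies in $A$, and induction on $|\beta|$ shows that all $c_\beta$ lie in $K$. This proves the claim.

Finally, suppose that $\omega'$ also has the properties in *ii)*. The claim and (2.2) give $K\mathcal D(X,Y)=\mathcal D(K)$, hence $K\mathcal A=\Phi_{\omega'}\mathcal D(K)$. So $\omega'=\omega$ by Proposition 3.1. $\square$

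At the end of [Kn], Knop asks about subalgebras over which $\mathcal D(X)$ itself is finite on both sides. Our proof covers those which contain enough functions.

**6.2. Theorem.** *Let $X$ be a normal variety with $\mathcal D(X)$ simple. Let $\mathcal A\subseteq\mathcal D(X)$ be a subalgebra which contains $\dim X$ algebraically independent functions and over which $\mathcal D(X)$ is finitely generated as a left and as a right module. Then the conclusions of Theorem 6.1 hold.*

*Proof:* The hypotheses give (2.1) and $[L:K]<\infty$. Apart from this, graded cofiniteness was used at two places.

The first is the equality $m=n$ in Proposition 3.1. Put $\mathcal F_k=\sum_i(K\mathcal A)_{\le k}D_i$, where the subscript bounds the order. These left $K$-spaces exhaust $K\mathcal D=\mathcal D(L)$ and have dimension $O(k^m)$. Choose $e$ such that $\mathcal F_e$ contains $1$ and all $D_i\partial_j$. Then $\mathcal F_k\partial_j\subseteq\mathcal F_{k+e}$, so $\mathcal F_{e(k+1)}$ contains all $\partial^\alpha$ with $|\alpha|\le k$. Thus $\binom{n+k}n=O(k^m)$, which forces $m=n$.

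The second is the finiteness of $B$ over $A$, which is not needed before (6.1). At that stage we know $\rho(\mathcal D)\subseteq\mathcal A$, hence $\operatorname{tr}(b^k)\in A$ for all $b\in B$ and $k\ge1$. By Newton's identities, the characteristic polynomial of $b$ over $K$ has coefficients in $A$. So the finitely generated algebra $B$ is integral, and therefore finite, over $A$. $\square$

**Final remark:** Finiteness on one side is not enough, as the well-known idealizer $\mathcal A=\mathbb C+x\mathcal D$ in $\mathcal D=\mathbb C\langle x,\partial\rangle$ shows. From $1=\partial x-x\partial$ we get $\mathcal D=\mathcal A+\partial\mathcal A$. Since $\mathcal A\supseteq\mathbb C[x]$, the conclusion of Theorem 6.1 would force $\mathcal A=\mathcal D$, whereas $\partial\notin\mathcal A$.
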